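\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Quantum limit of cooling at finite quality factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mirror which is continuously heated by a thermal bath cannot be held exactly in its ground state by applying forces to it. We determine the lowest time-averaged energy that can be reached. The controller is arbitrary: it may be coherent or based on measurements, nonlinear, time dependent, and of unlimited strength. For a white thermal force the minimum is a closed-form function of the ratio $n_\Theta/Q$ of the thermal phonon number to the quality factor. Near the ground state $1.06\,(n_\Theta/Q)^{2/3}$ phonons remain, and this law also holds for a quantum bath at any nonzero temperature. The limit is attained with a band-limited passive reservoir. Cold damping with frequency-dependent squeezed light comes arbitrarily close to it.
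\end{abstract}

\maketitle

\section{Introduction}

In cold damping, the position of a mirror is measured and a force opposing its motion is fed back \cite{Mancini,Cohadon}. The technique now brings mechanical resonators below one phonon \cite{Rossi,Magrini}, so that it is natural to ask how far cooling can go.

Courty, Heidmann and Pinard \cite{Courty} showed that any linear feedback adds a noise imposed by the commutation relations, and that an optomechanical loop can work at this minimum noise. They found that a gain $g$ reduces the number of thermal phonons from $n_\Theta$ to $n_\Theta/(1+g)$, leaving only the zero-point energy at large gain. This result assumes that the damped resonance is narrow, that is $g\ll Q$. When $Q$ is finite, the broadening needed to remove thermal phonons itself raises the energy. The compromise depends on
\begin{equation}
\Gamma=n_\Theta/Q,
\end{equation}
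the heating rate in units of the resonance frequency.

This compromise has been studied scheme by scheme. Optimal filters are known for linear measurements \cite{Doherty,Danilishin}. With a white probe and phase detection they leave a phonon number of order $\Gamma^{1/2}$ \cite{Danilishin}, and the detected quadrature can also be optimized \cite{Habibi}. Cold damping has been compared with cooling by a detuned cavity \cite{Genes}, and coherent controllers can outperform linear feedback based on such a probe \cite{Hamerly}. The result closest to ours is that of Jacobs, Nurdin, Strauch and James \cite{Jacobs}. They optimized sideband cooling and obtained $1.67\,\Gamma^{2/3}$, a limit which they attribute to the linear interaction rather than to quantum mechanics. Sideband cooling can in turn be improved by squeezing \cite{Squeezed} or by modulating the coupling \cite{Pulsed}.

Limits which hold for a whole class of protocols have been obtained by restricting the strength of the control. This is the case for the quantum limit proposed on structural and numerical grounds in \cite{Wang}, and for a recent theorem on classical particles with bounded stiffness and damping \cite{Odajima}. Is there a limit when no such restriction is made? Can nonlinear forces, photon counting or pulses change the exponent $2/3$? Which controller is the best one?

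In this paper we answer these questions by minimizing the time-averaged energy over all controllers. The main results are the exact minimum (\ref{Estar}) for a white force, its finite-time form (\ref{finite}), and the law (\ref{law}) for a quantum bath. To our knowledge neither a sharp bound of this generality nor a controller which attains it has been given before.

Section \ref{S2} describes the mirror and the bath. In section \ref{S3} we collect three relations obeyed by a linear feedback, and in section \ref{S4} we find the lowest energy compatible with them. We prove in section \ref{S5} that every controller obeys the same relations. Section \ref{S6} gives two ways of reaching the limit. Section \ref{S7} extends the result to a bath with quantum noise and frequency-dependent damping.

\section{Mirror and thermal bath}
\label{S2}

The mirror is an oscillator of mass $M$ and frequency $\Omega_{\rm m}$, with position $X$ and velocity $V=\dot X$. We set $\hbar=M=\Omega_{\rm m}=1$ and write Fourier transforms as $X[\Omega]=\int X(t)e^{i\Omega t}dt$. The energy and its time average are
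\begin{align}
E(t)&=\tfrac12\langle V^2+X^2\rangle,\\
\bar E&=\liminf_{L\to\infty}\frac1L\int_0^L E(t)\,dt=\bar n+\tfrac12 .
\end{align}
In a steady state $\bar n$ is the usual phonon number.

The bath is a set of harmonic modes at inverse temperature $\beta$, coupled linearly to $X$. Its free evolution produces a force $\xi(t)$ with
\begin{equation}
\langle\xi(t)\xi(t')\rangle=\int\frac{d\Omega}{2\pi}N(\Omega)e^{-i\Omega(t-t')}.
\end{equation}
For $\Omega>0$ this spectrum is related to the damping coefficient $H_{\rm m}(\Omega)$ by
\begin{equation}
N(-\Omega)=\frac{2\Omega H_{\rm m}}{e^{\beta\Omega}-1},\quad
N(\Omega)=N(-\Omega)+2\Omega H_{\rm m}.
\end{equation}
At resonance $H_{\rm m}(1)=1/Q$ and $n_\Theta=1/(e^\beta-1)$, so that $N(-1)=2\Gamma$.

Most experiments have both $n_\Theta$ and $Q$ very large. For viscous damping, the limit $n_\Theta,Q\to\infty$ at fixed $\Gamma$ removes the natural friction and turns $\xi$ into a classical Gaussian white force,
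\begin{equation}
N(\Omega)=2\Gamma. \label{white}
\end{equation}
We solve this model exactly for every $\Gamma>0$, and return to the quantum bath in section \ref{S7}.

\section{Linear feedback}
\label{S3}

A stationary linear controller exerts a force $-K(\Omega)X+F$. Here $K=-i\Omega Z_{\rm fb}$, where $Z_{\rm fb}$ is the feedback impedance, and $F$ is the added noise. For a stable loop,
\begin{equation}
X=\chi\,(\xi+F),\qquad \chi=\frac{1}{1-\Omega^2+K}.
\end{equation}
We write $\rho=\operatorname{Im}\chi$. Preservation of the commutators requires the symmetrized spectrum of $F$ to satisfy $\sigma_{FF}\ge|\operatorname{Im}K|$ \cite{Courty}. Since $|\chi|^2|\operatorname{Im}K|=|\rho|$, the symmetrized position spectrum $\sigma$ obeys
\begin{equation}
\sigma(\Omega)\ge 2\Gamma|\chi(\Omega)|^2+|\rho(\Omega)|. \label{A}
\end{equation}
The energy is equal to
\begin{equation}
J=\frac1{2\pi}\int_0^\infty(1+\Omega^2)\,\sigma\,d\Omega, \label{J}
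\end{equation}
which we may assume to be finite.

The second relation expresses causality. The susceptibility $\chi$ is the transform of a real function $r(t)$ which vanishes for $t<0$. By (\ref{A}) and (\ref{J}), $r$ and $\dot r$ are square integrable on the whole axis. The function $2i\rho$ is the transform of $r(t)-r(-t)$, whose two terms do not overlap. Parseval's identity, applied to this function and to its derivative, gives
\begin{equation}
\int_0^\infty(1+\Omega^2)|\chi|^2d\Omega=2\int_0^\infty(1+\Omega^2)\rho^2d\Omega. \label{B}
\end{equation}

Finally, a unit impulse produces a unit velocity whatever the feedback. This is the sum rule
\begin{equation}
\frac2\pi\int_0^\infty\Omega\,\rho\,d\Omega=1. \label{C}
\end{equation}

\section{Minimum energy}
\label{S4}

We now minimize $J$ using only (\ref{A}), (\ref{B}) and (\ref{C}). The first two relations give
\begin{equation}
J\ge\frac1{2\pi}\int_0^\infty(1+\Omega^2)\left(4\Gamma\rho^2+|\rho|\right)d\Omega. \label{convex}
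\end{equation}
The thermal term favors a broad response, whereas the quantum term favors a response concentrated at resonance. The right side is convex in $\rho$, and the minimization is of the water-filling type \cite{Shannon}.

For $s>0$ we define $\lambda=\sqrt{1+s^2}$ and
\begin{equation}
y(\Omega)=\frac{2\lambda\Omega}{1+\Omega^2},\qquad
\rho_*(\Omega)=\frac{(y-1)_+}{8\Gamma}, \label{rhostar}
\end{equation}
where $\Omega>0$ and $(\cdot)_+$ is the positive part. The function $\rho_*$ vanishes outside the band limited by $\Omega_\pm=\lambda\pm s$. Since $\Omega_+\Omega_-=1$, the integrals over this band are
\begin{gather}
\int\frac{\Omega^2d\Omega}{1+\Omega^2}=2s-\arctan s,\qquad \int\Omega\,d\Omega=2\lambda s,\nonumber\\
\int(1+\Omega^2)\,d\Omega=4s+\tfrac83s^3. \label{ints}
\end{gather}
Thus $\rho_*$ satisfies the sum rule when
\begin{equation}
2\pi\Gamma=\sqrt{1+s^2}\,(s-\arctan s). \label{s}
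\end{equation}
The right side increases from $0$ to $\infty$, so this equation fixes $s$.

For any real $\rho$ and any $y\ge0$ one has $|\rho|-y\rho\ge-(y-1)_+\rho$. It follows that
\begin{equation}
4\Gamma\rho^2+|\rho|\ge y\rho-4\Gamma\rho_*^2+4\Gamma(\rho-\rho_*)^2,
\end{equation}
with equality for $\rho=\rho_*$. We insert this in (\ref{convex}). By the sum rule the term $y\rho$ contributes $\lambda/2$ for every $\rho$. Hence
\begin{equation}
J\ge E_*+\frac{2\Gamma}\pi\int_0^\infty(1+\Omega^2)(\rho-\rho_*)^2d\Omega, \label{gap}
\end{equation}
where $E_*$ is the right side of (\ref{convex}) evaluated at $\rho_*$. Inside the band $4\Gamma\rho_*^2+\rho_*=(y^2-1)/16\Gamma$, and (\ref{ints}) gives
\begin{equation}
E_*=\frac{4\lambda^2(s-\arctan s)+\frac43s^3}{32\pi\Gamma}.
\end{equation}
With (\ref{s}) this becomes
\begin{equation}
E_*(\Gamma)=n_*+\frac12=\frac{\sqrt{1+s^2}}{4}+\frac{s^3}{24\pi\Gamma}. \label{Estar}
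\end{equation}

For small $s$ one has $6\pi\Gamma=s^3[1-s^2/10+O(s^4)]$ and $n_*=3s^2/20+O(s^4)$. For large $s$ one has $2\pi\Gamma\simeq s^2$ and $E_*\simeq s/3$. The two limiting forms are
\begin{subequations}
\begin{align}
n_*&=\tfrac3{20}(6\pi\Gamma)^{2/3}+O(\Gamma^{4/3}) &&(\Gamma\to0), \label{small}\\
n_*&\simeq\tfrac13\sqrt{2\pi\Gamma} &&(\Gamma\to\infty). \label{large}
\end{align}
\end{subequations}

The coefficient of $\Gamma^{2/3}$ is $1.06$, against $1.67$ for sideband cooling \cite{Jacobs}. More generally, a stationary linear scheme with finitely many modes has a rational $\rho$, which cannot coincide with $\rho_*$. By (\ref{gap}) every such scheme stays strictly above $E_*$, with or without squeezing. We also see that the estimate $n_\Theta/(1+g)$ of \cite{Courty} falls below $n_*$ at $g\simeq0.94\,Q\,\Gamma^{1/3}$. For small $\Gamma$ this happens long before $g$ reaches $Q$.

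\section{Quantum limit for an arbitrary controller}
\label{S5}

We now drop the assumptions of linearity and stationarity. The controller is any quantum system, and the Hamiltonian, in the interaction picture of the bath, is
\begin{equation}
\mathcal H(t)=\tfrac12\left[P-A(t)\right]^2+U(t)-X\xi(t). \label{H}
\end{equation}
The Hermitian operators $A$ and $U$ act on the mirror and the controller, and commute with $X$. They are otherwise arbitrary. The operator $U$ contains the spring, the Hamiltonian of the controller, and any interaction depending on $X$. The operator $A$ allows for velocity-dependent forces. In all cases the velocity is $V=P-A$, and $[X,V]=i$.

Detectors, records and signal processing are counted as parts of the controller, so (\ref{H}) covers feedback based on any measurement of a probe. The controller does not act directly on the bath. At $t=0$ the mirror and the controller are in any joint state uncorrelated with the bath. We assume that the evolution is well defined and that $E(t)$ is bounded on finite intervals.

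Below, $X(t)$ and $V(t)$ are Heisenberg operators, while $\xi(t)$ remains the free force. We define the mean response \cite{Kubo}
\begin{equation}
R(t,u)=i\langle[X(t),X(u)]\rangle\quad\text{for }0\le u\le t,
\end{equation}
and $R=0$ otherwise. It is a real function. We then split the motion as
\begin{equation}
X(t)=\int R(t,u)\,\xi(u)\,du+Y(t). \label{split}
\end{equation}
Even for nonlinear dynamics, the remainder $Y$ is uncorrelated with the thermal force:
\begin{equation}
\langle Y(t)\xi(t')\rangle=\langle\xi(t')Y(t)\rangle=0. \label{orth}
\end{equation}

For the white force, (\ref{H}) gives $\delta X(t)/\delta\xi(u)=i[X(t),X(u)]$ for $0<u<t$, and zero for other $u$. Gaussian integration by parts \cite{Novikov} then yields $\langle X(t)\xi(u)\rangle=2\Gamma R(t,u)$, which is (\ref{orth}).

For the quantum bath, let $b$ be the annihilation operator of a mode of frequency $\nu>0$. The commutator $[b,\xi(u)]$ is a number, and under (\ref{H}) the operator $b$ evolves into
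\begin{equation}
b+i\int_0^tX(u)\,[b,\xi(u)]\,du.
\end{equation}
This operator commutes with $X(t)$. Averaging that commutator gives $\langle[X(t),b]\rangle=\int R(t,u)[\xi(u),b]\,du$, that is $\langle Yb\rangle=\langle bY\rangle$. On the other hand the initial density operator obeys $\varrho\,b=e^{\beta\nu}b\,\varrho$, so $\langle bY\rangle=e^{\beta\nu}\langle Yb\rangle$. Both averages therefore vanish. Complex conjugation gives the same result for $b^\dagger$, and (\ref{orth}) follows.

Since there may be no steady state, we observe the mirror through a window of duration $\tau$ starting at any $t_0\ge0$. We set
\begin{equation}
w(t)=\sqrt{2/\tau}\,\sin\left[\pi(t-t_0)/\tau\right]
\end{equation}
inside the window and $w=0$ outside, so that $\int w^2dt=1$. The mean energy in the window is $E_w=\int w^2E\,dt$. With $x=wX$ we define
\begin{align}
\mu(\Omega)&=\langle x[\Omega]\,x[\Omega]^\dagger\rangle\ge0,\\
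r(v)&=\int w(t+v)\,w(t)\,R(t+v,t)\,dt.
\end{align}
Let $\sigma$ be the even part of $\mu$, let $\chi$ be the transform of $r$, and let $\rho=\operatorname{Im}\chi$. We show that these functions satisfy (\ref{A}), (\ref{B}) and (\ref{C}) exactly.

The difference $\mu(\Omega)-\mu(-\Omega)$ is the transform of $\int\langle[x(t+v),x(t)]\rangle dt=-i[r(v)-r(-v)]$. Thus
\begin{equation}
\mu(\Omega)-\mu(-\Omega)=2\rho(\Omega). \label{odd}
\end{equation}
From Parseval's identity and $[\dot x,x]=-iw^2$ we get
\begin{equation}
\int\frac{d\Omega}{2\pi}\,\Omega\,\mu=i\int\langle\dot x\,x\rangle\,dt=\frac12. \label{sum}
\end{equation}
Together with (\ref{odd}), this is the sum rule (\ref{C}).

Next we introduce
\begin{equation}
f_\Omega(u)=\int w(t)R(t,u)e^{i\Omega(t-u)}dt,
\end{equation}
for which $\chi(\Omega)=\int w f_\Omega\,du$. The first term of (\ref{split}) contributes $\int f_\Omega(u)e^{i\Omega u}\xi(u)\,du$ to $x[\Omega]$. By (\ref{orth}) it does not interfere with the second term, whose contribution to $\mu$ is nonnegative. Hence
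\begin{equation}
\mu(\Omega)\ge\int\frac{d\nu}{2\pi}N(\Omega-\nu)\left|f_\Omega[\nu]\right|^2. \label{fri}
\end{equation}
For the white force, the Cauchy--Schwarz inequality gives
\begin{equation}
\mu(\Omega)\ge2\Gamma\int|f_\Omega|^2du\ge2\Gamma|\chi(\Omega)|^2. \label{friw}
\end{equation}
Now $|\chi|$ is even, and (\ref{odd}) shows that $\sigma=\min\{\mu(\Omega),\mu(-\Omega)\}+|\rho|$. This proves (\ref{A}).

Inequality (\ref{friw}) is a quantum, finite-time counterpart of the fluctuation--response inequality of Dechant \cite{Dechant}, and $\sigma\ge|\rho|$ is the usual fluctuation--dissipation inequality \cite{Fleming}. What matters here is that the two contributions add.

It remains to relate $J$ to the energy. We expand $\dot x=wV+\dot wX$, use $\langle XV+VX\rangle=d\langle X^2\rangle/dt$, and integrate by parts with $\ddot w=-(\pi/\tau)^2w$. This gives
\begin{align}
J&=\int\frac{d\Omega}{4\pi}(1+\Omega^2)\mu
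=E_w+\frac{\pi^2}{2\tau^2}\int w^2\langle X^2\rangle dt\nonumber\\
&\le\left(1+\pi^2/\tau^2\right)E_w. \label{JE}
\end{align}
In particular $J$ is finite. As $r$ is real and causal, the derivation of (\ref{B}) applies unchanged.

The result of section \ref{S4} therefore holds. For the white force, every controller and every window satisfy
\begin{equation}
E_w\ge\frac{E_*(\Gamma)}{1+\pi^2/\tau^2}. \label{finite}
\end{equation}
Integration over the starting time gives
\begin{equation}
\int_0^{L-\tau}E_w\,dt_0\le\int_0^LE\,dt. \label{slide}
\end{equation}
Letting $L\to\infty$ and then $\tau\to\infty$, we obtain
\begin{equation}
\bar n\ge n_*(\Gamma). \label{main}
\end{equation}

A pulsed protocol \cite{Pulsed} may bring the energy below $E_*$ at a chosen instant. For small $\Gamma$, however, (\ref{finite}) shows that it cannot hold the phonon number a fixed fraction below $n_*$ for longer than a time of order $\Gamma^{-1/3}$.

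Equation (\ref{main}) also makes precise the familiar criterion on the product of quality factor and frequency \cite{Aspelmeyer}. The function $n_*$ increases with $\Gamma$ and equals $1$ at $s\simeq3.955$, that is $\Gamma\simeq1.71$. At a high bath temperature $T_{\rm m}$, a mean occupation below one phonon thus requires
\begin{equation}
Q\,\Omega_{\rm m}>0.585\,k_BT_{\rm m}/\hbar. \label{Qf}
\end{equation}

\section{Optimal controllers}
\label{S6}

We show in this section that (\ref{main}) is sharp. The susceptibility with imaginary part $\rho_*$ is
\begin{equation}
\chi_*(z)=\int_{\Omega_-}^{\Omega_+}\frac{c(\nu)^2\,d\nu}{\nu^2-z^2},\qquad c^2=\frac2\pi\nu\rho_*,
\end{equation}
with $\int c^2d\nu=1$ by the sum rule. Its response function is $r_*(t)=(2/\pi)\int\rho_*(\nu)\sin\nu t\,d\nu$ for $t>0$. Since $\rho_*$ vanishes at the band edges, two integrations by parts show that $r_*$ and $\dot r_*$ decay as $1/t^2$.

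The first controller is passive. Take independent oscillators $q_\nu$ of unit mass, one for each frequency of the band, and set $X=\int c(\nu)q_\nu\,d\nu$. The unit vector $c$ can be completed to an orthonormal basis. In the new coordinates the kinetic energy is still diagonal, so the system is a mirror of unit mass tied by springs to a reservoir of oscillators \cite{Ford}. It has the form (\ref{H}) with $A=0$. If it starts in its ground state, the motion is
\begin{equation}
X(t)=X_0(t)+\int_0^tr_*(t-u)\,\xi(u)\,du, \label{passive}
\end{equation}
where the zero-point motion $X_0$ has spectrum $\rho_*(|\Omega|)$. At long times $\sigma=\rho_*+2\Gamma|\chi_*|^2$ for $\Omega>0$. All inequalities of section \ref{S4} are then equalities, and $\bar n=n_*$. In particular, condition (\ref{Qf}) is also sufficient.

The second controller is the optomechanical loop of \cite{Courty}, with a resonant broadband cavity and detection of the reflected phase. Let $a_1$ and $a_2$ be the incident amplitude and phase quadratures, each with unit spectrum in a coherent state. The light exerts a force $\alpha a_1$ and provides the estimate $\hat X=X+a_2/2\alpha$, where $\alpha>0$ is proportional to the intracavity amplitude. We feed back the classical force $-K_*\hat X$, with
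\begin{equation}
K_*(z)=1/\chi_*(z)-1+z^2.
\end{equation}

This filter is causal and stable. Indeed, $\chi_*$ has a nonzero imaginary part when $z^2$ is not real or lies in $(\Omega_-^2,\Omega_+^2)$. For other $z$ its integrand has a fixed sign. It therefore has no zero in the closed upper half-plane. At infinity $1/\chi_*=-z^2+O(1)$, so $K_*$ is bounded and analytic in that half-plane. The closed loop has susceptibility $\chi_*$ and is stable as well.

The added force is $F=\alpha a_1-K_*a_2/2\alpha$. Its spectrum is $\operatorname{tr}(\mathsf M\mathsf S)$, where $\mathsf S(\Omega)$ is the real symmetric noise matrix of the two quadratures and
\begin{equation}
\mathsf M=\begin{pmatrix}\alpha^2&-\frac12\operatorname{Re}K_*\\[2pt]-\frac12\operatorname{Re}K_*&|K_*|^2/4\alpha^2\end{pmatrix}.
\end{equation}
The eigenvalues $d_1\ge d_2\ge0$ of $\mathsf M$ satisfy $2\sqrt{d_1d_2}=|\operatorname{Im}K_*|$.

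It was shown in \cite{Courty} that a squeezed input can reach the minimum added noise at resonance, even for a partly reactive feedback. We apply this idea at each frequency, using frequency-dependent squeezing \cite{Kimble}. Let $\eta\in(0,1]$ be the smallest available variance. Along the two eigenvectors of $\mathsf M$ we choose the variances $\vartheta$ and $1/\vartheta$, with
\begin{equation}
\vartheta=\max\left\{\eta,\sqrt{d_2/d_1}\right\}.
\end{equation}
The matrix $\mathsf S$ is even in $\Omega$ and has unit determinant, so it describes a stationary pure state of the light. For either value of $\vartheta$,
\begin{equation}
\sigma_{FF}=d_1\vartheta+d_2/\vartheta\le|\operatorname{Im}K_*|+\eta\operatorname{tr}\mathsf M.
\end{equation}
It follows that
\begin{equation}
\bar n\le n_*+\frac\eta{2\pi}\int_0^\infty(1+\Omega^2)|\chi_*|^2\operatorname{tr}\mathsf M\,d\Omega.
\end{equation}
The integral is finite because $K_*$ is bounded, and it does not depend on $\eta$. Hence $\bar n\to n_*$ as $\eta\to0$.

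A measurement followed by a classical force can thus approach the best coherent controller. Shaping the squeezing changes the law $\Gamma^{1/2}$ of a white probe into $\Gamma^{2/3}$. This is a statement of principle, in which optical losses and the synthesis of the filters are not considered.

\section{Quantum thermal bath}
\label{S7}

We finally restore the friction and the quantum noise of the bath. We take $H_{\rm m}(\Omega)=h(\Omega)/Q$, where $h$ is a fixed, even, nonnegative function with $h(1)=1$. It is smooth and decreases rapidly together with its derivatives. This includes viscous damping with an arbitrarily high cutoff, some cutoff being needed for the kinetic energy to be finite.

The temperature may be fixed or may vary with $Q$, provided it stays above some positive value. Then $1/Q=O(\Gamma)$, and the ratio
\begin{equation}
\frac{N(-\Omega)}{2\Gamma}=h(\Omega)\,\Omega\,\frac{e^\beta-1}{e^{\beta\Omega}-1} \label{ratio}
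\end{equation}
is bounded for $\Omega>0$ and tends to $1$ as $\Omega\to1$, uniformly in the temperature. We show that the infimum over all controllers is
\begin{equation}
\inf\bar n=\left[\tfrac3{20}(6\pi)^{2/3}+o(1)\right]\left(\frac{n_\Theta}Q\right)^{2/3} \label{law}
\end{equation}
as $\Gamma\to0$. No assumption $n_\Theta\gg1$ is made.

\subsection{Lower bound}

Set $\varepsilon=\Gamma^{1/3}$ and consider a controller with finite $\bar E$. Let $L\to\infty$ along a sequence which realizes $\bar E$, and take $\tau=L^{3/4}$. By (\ref{slide}) and (\ref{JE}), we can choose windows in $[0,L]$ such that $\limsup J\le\bar E$.

The inequality $|R(t,u)|^2\le4\langle X(t)^2\rangle\langle X(u)^2\rangle$ bounds the $L^2$ norm of $f_\Omega$ by $2\int_0^L\langle X^2\rangle dt=O(L)$. The part of $w[\nu]$ with $|\nu|>\varepsilon$ has a norm $O(\tau^{-3/2})$, since $|w[\nu]|\le2\sqrt2\,\pi\,\tau^{-3/2}/|\nu^2-\pi^2/\tau^2|$. We split the integral $\chi=\int w[\nu]^*f_\Omega[\nu]\,d\nu/2\pi$ at $|\nu|=\varepsilon$ and use (\ref{fri}) for the central part. This gives, uniformly in $\Omega$,
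\begin{equation}
|\chi(\Omega)|\le\sqrt{\mu(\Omega)/N_\varepsilon(\Omega)}+O(L^{-1/8}),
\end{equation}
where $N_\varepsilon(\Omega)$ is the minimum of $N$ on $[\Omega-\varepsilon,\Omega+\varepsilon]$. We fix $L$ so large that the last term is below $1$ and that $J\le\bar E+\varepsilon^3$. Using (\ref{sum}), we then have
\begin{gather}
\int\frac{d\Omega}{4\pi}(\Omega-1)^2\mu\le\bar n+\varepsilon^3, \label{second}\\
\mu(\Omega)\ge N_\varepsilon(\Omega)\left(|\chi(\Omega)|-1\right)_+^2. \label{local}
\end{gather}

Now take any sequence of baths and controllers with $\varepsilon\to0$ and $\bar n/\varepsilon^2\to\ell<\infty$. We magnify the resonance by defining
\begin{equation}
p(\delta)=\frac\varepsilon\pi\,\mu(1+\varepsilon\delta),\qquad G(\delta)=2\varepsilon\,\chi(1+\varepsilon\delta).
\end{equation}
By (\ref{second}), $\int\delta^2p\,d\delta$ is bounded. The sum rule reads $\int(1+\varepsilon\delta)p\,d\delta=1$, so $\int p\,d\delta\to1$. Along a subsequence, $p$ therefore converges weakly to a probability distribution $p_\infty$. The functions $\varphi(t)=\int p\,e^{-i\delta t}d\delta$ then converge boundedly to the transform $\varphi_\infty$ of $p_\infty$.

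For $v>0$, Eq.~(\ref{odd}) gives $r(v)=\int p\sin[(1+\varepsilon\delta)v]\,d\delta$. Consequently
\begin{equation}
G(\delta)=i\int_0^\infty\left[\varphi(t)-e^{2it/\varepsilon}\varphi(-t)\right]e^{i\delta t}dt.
\end{equation}
The oscillating term disappears in the limit, by the Riemann--Lebesgue lemma. Thus $G$ converges as a distribution to $G_\infty=i\int_0^\infty\varphi_\infty e^{i\delta t}dt$.

Fix $D>0$, and keep in (\ref{second}) only the frequencies $\pm(1+\varepsilon\delta)$ with $|\delta|<D$. At the negative ones we use (\ref{local}), where $N_\varepsilon=2\varepsilon^3[1+o(1)]$ by (\ref{ratio}). After division by $\varepsilon^2$ we find
\begin{equation}
\limsup\int_{-D}^D\left[\frac{\delta^2p}4+\frac{(|G|-2\varepsilon)_+^2}{2\pi}\right]d\delta\le\ell.
\end{equation}
In particular $G$ is bounded in $L^2(-D,D)$. Neither term can increase under weak limits, and we may then let $D\to\infty$. Hence $G_\infty$ is square integrable. By Parseval's identity so are $\varphi_\infty$ and $p_\infty$, and $\int|G_\infty|^2d\delta=2\pi^2\int p_\infty^2d\delta$. We arrive at
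\begin{equation}
\ell\ge\int\left(\tfrac14\delta^2p_\infty+\pi p_\infty^2\right)d\delta.
\end{equation}

This is the minimization which leads to Epanechnikov's parabola \cite{Epanechnikov}. Set $\delta_0=(6\pi)^{1/3}$ and $p_*=(\delta_0^2-\delta^2)_+/8\pi$. Completing the square shows that the integrand is at least $\delta_0^2p_\infty/4-\pi p_*^2$. Since $\pi\int p_*^2d\delta=\delta_0^2/10$, we obtain $\ell\ge3\delta_0^2/20$. This is the lower bound in (\ref{law}).

\subsection{Upper bound}

We use the passive controller of section \ref{S6}, and compensate in $U$ the static frequency shift due to the bath. The bath then adds the stiffness
\begin{equation}
\Sigma(\Omega)=\kappa(0)+\int_0^\infty\dot\kappa(t)e^{i\Omega t}dt,
\end{equation}
where $\kappa(t)=(2/\pi)\int_0^\infty H_{\rm m}\cos\Omega t\,d\Omega$ is the friction kernel. One has $\Sigma(0)=0$ and $\operatorname{Im}\Sigma=-\Omega H_{\rm m}$. The total susceptibility is $\chi=\chi_*/(1+\Sigma\chi_*)$.

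For small $\Gamma$, $\rho_*$ has a height of order $1/s$ and a width $2s$, and $|r_*(t)|$ is at most a constant times $\min\{1,(st)^{-2}\}$. The kernel of $\Sigma\chi_*$ thus has an $L^1$ norm $O(1/Qs)=O(\Gamma^{2/3})$. The geometric series for $\chi$ converges, the system is stable, and $\chi/\chi_*\to1$ uniformly.

In the steady state $X=(\chi/\chi_*)X_0+\chi\xi$. For $\Omega>0$ the position spectrum is
\begin{equation}
\sigma=|\chi|^2N(-\Omega)+\rho, \label{sq}
\end{equation}
with $\rho=|\chi|^2(\rho_*/|\chi_*|^2+\Omega H_{\rm m})\ge0$.

By (\ref{B}), the integral of $(1+\Omega^2)|\chi_*|^2$ is of order $1/s$. Its part outside any fixed neighborhood of $\Omega=1$ remains bounded. In view of (\ref{ratio}), the first term of (\ref{sq}) therefore contributes the same energy as for the white force, up to a factor $1+o(1)$.

For the second term we introduce the moments $m_k=(2/\pi)\int_0^\infty\Omega^k\rho\,d\Omega$. The dispersion relation gives $\chi(0)=m_{-1}$ and, for large imaginary $z$, $1/\chi=-z^2/m_1+m_3/m_1^2+o(1)$. Since $1/\chi=1/\chi_*+\Sigma$, the bath leaves $m_{-1}$ and $m_1=1$ unchanged and adds $\kappa(0)=O(\Gamma)$ to $m_3$. Using $(\Omega-1)^2\le(\Omega^2-1)^2/4\Omega$, we bound the energy of this term in excess of $1/2$ by
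\begin{align}
\int_0^\infty\frac{d\Omega}{2\pi}(\Omega-1)^2\rho&\le\frac{m_3-2m_1+m_{-1}}{16}\nonumber\\
&\le\frac{1+\lambda}2\int\frac{d\Omega}{2\pi}(\Omega-1)^2\rho_*+\frac{\kappa(0)}{16}.
\end{align}
The last step uses $(\Omega+1)^2/4\Omega\le(1+\lambda)/2$ inside the band.

As $\lambda\to1$, the two terms together give $\bar n\le[1+o(1)]\,n_*+O(\Gamma)$. With (\ref{small}), this completes the proof of (\ref{law}).

\section{Conclusion}

At finite quality factor, zero-point energy is not the only limit of cooling. Causality and the commutator of position and velocity impose an additional energy which no force can remove on average. We have obtained it exactly for a white thermal force, and to leading order in $n_\Theta/Q$ for a quantum bath.

The exponent $2/3$ known for sideband cooling is thus a property of the mirror and its bath. Nonlinear interactions, non-Gaussian measurements and modulation cannot improve it, nor can they do better than a stationary linear controller whose dissipation is confined to a finite band.

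The optomechanical loop remains able to approach the general limit. To do so, the feedback filter and the squeezing of the light have to be shaped over the whole spectrum instead of being adjusted at resonance only.

\end{document}
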